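# Permutation polytopes: the embedding conjectures and combinatorial rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumeister, Haase, Nill and Paffenholz conjectured that every $d$-dimensional permutation polytope is combinatorially equivalent to the polytope of a permutation group of degree $2d$. We disprove this and determine the true exponent: the degree needed in the worst case is $d^{2-o(1)}$. We also answer a question of Baumeister and Ladisch on combinatorial isomorphisms of representation polytopes. Finally, we extend their uniqueness theorem for the Birkhoff polytope to all almost simple primitive groups and all real representations of nonabelian simple groups, with an exact criterion for the exceptions.

## 1. Introduction

All groups are finite. The *representation polytope* of a faithful real representation $D$ of $G$ is $P(D)=\operatorname{conv}D(G)$. Its vertices are the matrices $D(g)$. For $G\le S_n$, represented by permutation matrices, it is the *permutation polytope* $P(G)$. Two representations are *stably equivalent* if they have the same nontrivial irreducible constituents. They are *effectively equivalent* if this holds after a group isomorphism. Effectively equivalent representations have affinely equivalent polytopes.

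The basic inverse problem is to decide which groups realize a given face lattice. Baumeister, Haase, Nill and Paffenholz [BHNP] classified the permutation polytopes of dimension at most four. Billera and Sarangarajan [BS] had shown that every $d$-dimensional face of a Birkhoff polytope $P(S_n)$ occurs combinatorially in $P(S_{2d})$. This motivated two conjectures about an arbitrary $d$-dimensional permutation polytope $P(G)$ [BHNP, Section 5].

* **Weak embedding conjecture.** $P(G)$ is combinatorially equivalent to $P(G')$ for some $G'\le S_{2d}$.
* **Strong embedding conjecture.** The given action of $G$ is stably equivalent to one of degree at most $2d$.

Cubes need degree $2d$. I know of no earlier counterexample to either conjecture.

For a permutation polytope $P$, let $\mu(P)$ be the least $n$ such that $P$ is combinatorially equivalent to $P(G')$ for some $G'\le S_n$. Let $\mu(d)$ be the maximum of $\mu(P)$ over permutation polytopes of dimension at most $d$. Our main result is the following.

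**Theorem 1.** *For every $\varepsilon>0$ and all sufficiently large $d$,*
$$d^{2-\varepsilon}\le \mu(d)\le O\!\left(d^2/\sqrt{\log d}\right).$$
*The upper bound is attained by a stably equivalent action of the same group. Thus both embedding conjectures are false, and the optimal bound in each is $d^{2-o(1)}$.*

Baumeister and Ladisch [BL] proved another conjecture from the same list: for $n\ge4$, the face lattice of $P(S_n)$ determines the representation up to effective equivalence. They also computed its combinatorial symmetries. For general groups, the available results concern affine maps [BG, FL]. In [BL, Remark 4.2] they ask whether a combinatorial isomorphism of the form $D(g)\mapsto D'(g)$ is always affine. We show that it is.

**Theorem 2.** *Let $D,D'$ be faithful real representations of $G,G'$.*

*(a) If a group isomorphism $G\to G'$ induces a combinatorial isomorphism $P(D)\to P(D')$, then the latter is affine, and $D,D'$ are effectively equivalent.*

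*(b) If $|G|$ is a prime power and $P(D),P(D')$ are combinatorially equivalent, then they are affinely equivalent.*

Put $\vartheta_D=\sum\chi(1)\chi$, summed over the distinct nontrivial complex irreducible constituents of $D$. Call $D$ *degenerate* if $P(D)$ is a simplex or $\vartheta_D$ vanishes outside a proper normal subgroup.

**Theorem 3.** *Let $G$ be almost simple with socle $T$. Let $D$ be a faithful permutation representation in which $T$ is transitive on every orbit, for example a primitive one. If $G=T$, allow any faithful real representation.*

*If $D$ is not degenerate, then:*

*(a) every combinatorial symmetry of $P(D)$ is affine and has the form $x\mapsto g\,\alpha(x)^{\pm1}$, with $g\in G$ and $\alpha\in\operatorname{Aut}G$;*

*(b) every faithful real representation, of any group, whose polytope is combinatorially equivalent to $P(D)$ is effectively equivalent to $D$.*

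*If $D$ is degenerate, then (b) fails.*

Sections 2–6 prove Theorem 1. We first construct an action whose set of constituents cannot be realized on few points. We then encode the group multiplication in a face lattice, so that changing the group cannot help. A tensor power makes the cost of this encoding negligible. This proof is elementary. Theorem 2 uses a theorem of de Rham, and Theorem 3 also uses the classification of finite simple groups.

## 2. Cofaces and the upper bound

Write $\lambda(G)$ and $\rho(G)$ for the groups of left and right translations of $G$. Let $\Gamma(G)$ be the group generated by these and inversion.

Let $\Omega$ be a nonempty finite $G$-set, and let $\operatorname{Irr}(\Omega)$ be the set of irreducible constituents of $\mathbb C^\Omega$. Let $W(\Omega)\subseteq\mathbb R^G$ be spanned by the indicator functions of the sets
$$Y_{\omega\omega'}=\{g:g\omega=\omega'\}.$$
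This space contains the constants and is $\Gamma(G)$-invariant. Its complexification is spanned by the matrix coefficients of the members of $\operatorname{Irr}(\Omega)$. Hence $W(\Omega)$ and $\operatorname{Irr}(\Omega)$ determine each other, and $\dim W(\Omega)=\sum_{\chi\in\operatorname{Irr}(\Omega)}\chi(1)^2$ (compare [GP]).

A *coface* of $\Omega$ is the support of a nonnegative function in $W(\Omega)$. If the action is faithful, $W(\Omega)$ is the space of affine functions on $P(G)$, restricted to the vertices. The cofaces are then the complements of the vertex sets of faces.

**Lemma 4.**

*(a) Two $G$-sets with the same cofaces have the same irreducible constituents.*

*(b) For $K\trianglelefteq G$, averaging over $K$-cosets maps $W(\Omega)$ onto $W(\Omega/K)$, where $\Omega/K$ is the set of $K$-orbits. A subset of $G/K$ is a coface of $\Omega/K$ if and only if its preimage is a coface of $\Omega$.*

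*(c) A nonempty coface has density at least $1/\dim W(\Omega)$ in $G$.*

*Proof.* (a) Let $\Omega,\Omega'$ have the same cofaces. A point stabilizer $H$ of $\Omega'$ is the support of a nonnegative $f\in W(\Omega)$. Averaging $f$ over right translations by $H$ gives $1_H\in W(\Omega)$ (compare [Ha]). The translates of these functions span $W(\Omega')$. Thus $W(\Omega')\subseteq W(\Omega)$, and equality follows by symmetry.

(b) The average of $1_{Y_{\omega\omega'}}$ is a positive multiple of the indicator of $\{g:gK\omega=K\omega'\}$. Averaging a nonnegative function preserves its support when that support is a union of $K$-cosets.

(c) Let $0\ne f\in W(\Omega)$. Choose translates of $f$ successively, each nonzero at a point where all earlier ones vanish, until their supports cover $G$. They are linearly independent, and there are at least $|G|/|\operatorname{supp}f|$ of them. ∎

*Proof of the upper bound in Theorem 1.* Let $G$ act faithfully on $\Omega$, with $\dim P(G)=d\ge2$. Let $V_i$ be the distinct nontrivial irreducible constituents of $\mathbb Q^\Omega$, and put $a_i=\dim V_i$. They embed independently in $W(\Omega)$ modulo constants, so $\sum a_i\le d$.

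Each $V_i$ contains a nonzero vector fixed by some point stabilizer. Its orbit $O_i$ is a quotient of an orbit of $\Omega$, and $V_i$ occurs in $\mathbb Q^{O_i}$. Thus $\bigsqcup O_i$ has the same constituents as $\Omega$.

We have $|O_i|\le\dim W(O_i)\le d+1$. Also $|O_i|\le3^{a_i^2}$, since finite subgroups of $\mathrm{GL}_a(\mathbb Q)$ embed in $\mathrm{GL}_a(\mathbb F_3)$ by Minkowski's lemma. Splitting according to whether $a_i\le\sqrt{\log_9d}$ gives
$$\sum|O_i|\le d^{3/2}+\frac{d(d+1)}{\sqrt{\log_9d}}.\qquad ∎$$

## 3. Constituents that require many large orbits

**Proposition 5.** *For every $\varepsilon>0$ there are a group $R$, an $R$-set $\Omega_0$, a set $\Lambda\subseteq\operatorname{Irr}(\Omega_0)$ of nonlinear characters, and an integer $m$ with*
$$m|\Lambda|\ge|R|^{2-\varepsilon}$$
*such that the following holds. If $H\le R$ and $\operatorname{Irr}(R/H)$ is contained in $\operatorname{Irr}(\Omega_0)$ and meets $\Lambda$, then it contains exactly one member of $\Lambda$, and $|R:N_R(H)|\ge m$.*

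*Proof.* Choose integers $n,t,q\ge2$, put $r=n(n+1)/2$, and choose a prime $p$ with
$$rq^{t+1}<p\le2rq^{t+1}.$$
Let $F=\mathbb F_p$ and $\zeta=e^{2\pi i/p}$.

**The group.** Let $E=(F^n)^{t+1}$, with points $(x,u_1,\dots,u_t)$. Let $Q$ be the transitive group of all maps
$$x\mapsto x+a,\qquad u_j\mapsto u_j+\beta_jx+a_j\qquad(a,a_j\in F^n,\ \beta_j\in F).$$
The stabilizer of the origin is $Q_0=\{b_\beta:\beta\in F^t\}\cong F^t$.

Let $V$ be the space of functions $E\to F$ that are sums of an affine function on $E$ and a quadratic form in $x$. Identify these quadratic forms with $F^r$ through their coefficients, and write $f^{(2)}\in F^r$ for the quadratic part of $f\in V$. The group $Q$ acts on $V$ by $f\mapsto f\circ g^{-1}$. Set
$$R=V\rtimes Q,\qquad |R|=p^{\,r+2(t+1)n+t+1}.$$
Since $Q$ is transitive on $E$, the group $Z=V\cap Z(R)$ consists of the constant functions.

**Some characters.** The group $Q_0$ preserves $f(0)$ and $f^{(2)}$. Hence, for $v\in F^r$ and $y\in F^t$,
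$$\theta_{v,y}(fb_\beta)=\zeta^{\,f(0)+\langle v,f^{(2)}\rangle-\langle y,\beta\rangle}$$
is a linear character of $VQ_0$. On affine functions it is given by evaluation at the origin. Its restriction to $V$ therefore has inertia group exactly $VQ_0$. By Clifford theory, the induced character $\psi_{v,y}$ of $R$ is irreducible. It has degree $|E|>1$, and $Z$ is not in its kernel.

Let $H$ be a complement to $V$ in $R$. Then $H\cap VQ_0$ is generated by elements $f_jb_{e_j}$, where $f_j\in V$ and $e_1,\dots,e_t$ is the standard basis of $F^t$. As $HVQ_0=R$, Mackey's formula shows that $\psi_{v,y}$ has an $H$-fixed vector exactly when $\theta_{v,y}$ is trivial on $H\cap VQ_0$. That is,
$$\psi_{v,y}\in\operatorname{Irr}(R/H)\iff y_j=f_j(0)+\langle v,f_j^{(2)}\rangle\quad\text{for all }j.\tag{1}$$

**Some complements.** For any quadratic forms $c_1,\dots,c_t$ in $x$, there is a complement with $f_j=c_j$. To see this, choose bilinear forms $L_j$ with $L_j(x,x)=c_j(x)$, and put $\Phi=\sum_jL_j(u_j,x)$. For $g\in Q$ as above,
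$$\Phi\circ g-\Phi=\sum_j\beta_jc_j+\text{an affine function}.$$
Thus $R$ acts on $\Phi+V$ by $(fg)\cdot h=f+h\circ g^{-1}$, with $V$ acting regularly. The stabilizer of $\Phi$ is a complement containing each $c_jb_{e_j}$.

**The action.** We use lattice points on a sphere, as in Behrend's construction [Be]. Let $I=\{0,\dots,q^t-1\}^r\subset\mathbb Z^r$. By pigeonhole there is $\nu$ such that
$$\Sigma=\{z\in I:\|z\|^2=\nu\}\quad\text{satisfies}\quad|\Sigma|\ge q^{t(r-2)}/r.$$
Expand $z\in I$ in base $q$ as $z=\sum_{j=1}^tq^{j-1}z_j$, with digit vectors $z_j\in\{0,\dots,q-1\}^r$. We reduce integer vectors modulo $p$ where appropriate.

For $z\in\Sigma$, let $H_z$ be a complement with $f_j=z_j$ for all $j$. Let $\psi_z=\psi_{z,y}$, where $y_j=\langle z,z_j\rangle$. Define
$$\Omega_0=\bigsqcup_{z\in\Sigma}R/H_z,\qquad\Lambda=\{\psi_z:z\in\Sigma\},\qquad m=p^r.$$
By (1), $\psi_z\in\operatorname{Irr}(R/H_z)$.

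**The index bound.** Let $H$ be as in the statement. Since $V$ is transitive on each $R/H_z$, the only member of $\operatorname{Irr}(\Omega_0)$ with $V$ in its kernel is the trivial character. As $\operatorname{Irr}(R/HV)\subseteq\operatorname{Irr}(R/H)$, we get $HV=R$.

Therefore $H\cap V$ is normal in the $p$-group $R$. If it were nontrivial, it would contain $Z$, and no member of $\Lambda$ could occur in $R/H$. So $H$ is a complement. Now $[N_V(H),H]\le V\cap H=1$, so $N_V(H)=Z$ and
$$|R:N_R(H)|=|V|/p\ge m.$$

**Uniqueness.** Let $f_1,\dots,f_t$ be associated with $H$. By (1) and the hypothesis, for every $v\in F^r$ there is $z\in\Sigma$ with
$$f_j(0)+\langle v,f_j^{(2)}\rangle\equiv\langle v,z_j\rangle\pmod p\quad\text{for all }j.\tag{2}$$
Taking $v=0$ gives $f_j(0)=0$. Taking unit vectors shows that all coordinates of $f_j^{(2)}$ lie in $\{0,\dots,q-1\}$. Thus the $f_j^{(2)}$ are the digit vectors $w_j$ of some $w\in I$.

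For $v\in I$, the integers $\langle v,w_j\rangle$ and $\langle v,z_j\rangle$ lie in $[0,p)$. So (2) holds over $\mathbb Z$ and implies $\langle v,w\rangle=\langle v,z\rangle$. Taking $v=w$ and applying Cauchy–Schwarz gives $\|w\|^2\le\nu$.

If $\psi_z\in\operatorname{Irr}(R/H)$, then (2) holds for this $z$ with $v=z$. Hence $\langle z,w\rangle=\nu$, and
$$\|z-w\|^2=\|w\|^2-\nu\le0.$$
So $z=w$, which proves uniqueness. Taking $H=H_z$ also shows that the $\psi_z$ are distinct, so $|\Lambda|=|\Sigma|$.

**Sizes.** For fixed $n,t$,
$$\liminf_{q\to\infty}\frac{\log(m|\Lambda|)}{\log|R|}\ge\frac{(t+1)r+t(r-2)}{(t+1)\bigl(r+2(t+1)n+t+1\bigr)}.$$
As $n\to\infty$, the right side tends to $2-1/(t+1)$. Choose $t$, then $n$, then $q$ sufficiently large. ∎

## 4. A cover whose cosets determine its multiplication

For $H\le C$, write $\mathcal Y(H)=\{aHb:a,b\in C\}$. These are the sets $Y_{\omega\omega'}$ for the action on $C/H$.

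We use the following facts from [BL].

* **(BL1)** For $k\ge3$, every permutation of $S_k$ that permutes the sets $\{\pi:\pi(i)=j\}$ lies in $\Gamma(S_k)$. This is their determination of the symmetries of the Birkhoff polytope.
* **(BL2)** The subgroups $H$ of a group $G$ maximizing $|H||C_G(H)|$ are subnormal, and their set is closed under intersections and centralizers. If they are just $1$ and $G$, then $\lambda(G),\rho(G)$ is the only pair of commuting regular subgroups of $\Gamma(G)$. See [BL, 2.2, 2.3, 2.5], which builds on work of Chermak and Delgado.

**Proposition 6.** *Every group $R$ is a quotient of a group $C$ with the following property. If two commuting transitive subgroups of $\operatorname{Sym}(C)$ preserve every family $\mathcal Y(H)$, then they are $\lambda(C)$ and $\rho(C)$, in some order.*

*Proof.* Let $k=\max(5,|R|)$, and let $C=M\rtimes R$ be the regular wreath product of $S_k$ by $R$. Thus $M=\prod_{x\in R}M_x$ with $M_x=S_k$.

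We first show that a permutation $\varphi$ of $C$ preserving every $\mathcal Y(H)$ lies in $\Gamma(C)$. We may freely compose $\varphi$ with elements of $\Gamma(C)$, so assume $\varphi(1)=1$. Then $\varphi$ maps every subgroup to a conjugate. In particular, it preserves $M$ and permutes the $M_x$.

Choose subgroups $A_x\le M_x$ of pairwise distinct orders. After composing with an inner automorphism, $\varphi$ preserves $\prod A_x$. Comparing the sizes of intersections with this subgroup gives $\varphi(M_x)=M_x$ for every $x$.

The restriction to $M_x$ permutes the cosets of point stabilizers. By (BL1), after conjugation by an element of $M$, it is $\pi\mapsto\pi^{\epsilon_x}$ with $\epsilon_x=\pm1$.

The sets $\{a\in M:a_x=\pi\}$ are precisely those members of one family $\mathcal Y(H)$ that lie in $M$. So $\varphi$ permutes them. For $\pi\ne1$, the image of this set contains $\pi^{\epsilon_x}\in M_x$ but not $1$. It must be $\{a\in M:a_x=\pi^{\epsilon_x}\}$. Therefore
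$$\varphi(a)=(a_x^{\epsilon_x})_{x\in R}\qquad(a\in M).\tag{3}$$

Now use the product action of $C$ on $\Delta=\{1,\dots,k\}^R$, which is faithful and transitive. The map $\varphi$ permutes the sets $Y_{ij}$, for $i,j\in\Delta$, and $Y_{ij}\cap M$ determines $(i,j)$. By (3), $\varphi(Y_{ij})=Y_{i'j'}$, where $(i',j')$ arises by swapping $i_x$ and $j_x$ whenever $\epsilon_x=-1$. This swap therefore takes the graph of each $g\in C$ to the graph of $\varphi(g)$.

Suppose $\epsilon_x=-1$ and $\epsilon_y=1$. Choose $g\in R$ with $(gi)_x=i_y$ for all $i\in\Delta$. Every pair $(i',j')$ in the graph of $\varphi(g)$ then satisfies $i'_x=i'_y$. This is impossible, since $i'$ ranges over $\Delta$. So all the signs agree, and $\varphi$ is the identity or inversion.

Commuting transitive groups are regular, so it remains to check the hypothesis of (BL2). The group $C$ has a unique minimal normal subgroup, $\operatorname{Alt}(k)^R$, which is nonabelian. Suppose $H$ maximizes $|H||C_C(H)|$. Then $H\cap C_C(H)$ is an abelian subnormal subgroup, hence trivial. It is also a maximizer, so the maximum is $|C|$. Thus $C=H\times C_C(H)$, which forces $H=1$ or $H=C$. ∎

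## 5. Tensor powers

Fix $\varepsilon$, take $R,\Omega_0,\Lambda,m$ from Proposition 5, and take $C$ from Proposition 6. Regard $\Omega_0$ as a $C$-set. For an integer $s$ with $2^s>|C|$, put
$$B=C_1\times\dots\times C_s,\qquad C_j=C.$$
For each $j$ and each $H\le C$, let $B$ act on $C/H$ through coordinate $j$. List these $B$-sets as $\Omega_1,\dots,\Omega_\ell$. Here $\ell=O(s)$, since $C$ is fixed. Put
$$\Omega=\Omega_1\sqcup\dots\sqcup\Omega_\ell,\qquad\Theta=\Omega_0^{\,s}\sqcup\Omega.$$
The action on $\Omega$ is faithful, and
$$W(\Theta)=W(\Omega_0)^{\otimes s}+\sum_j\{\text{functions of coordinate }j\}.\tag{4}$$
In particular,
$$\delta:=\dim W(\Theta)\le|R|^s+s|C|.\tag{5}$$
A character $\chi_1\otimes\dots\otimes\chi_s$ lies in $\operatorname{Irr}(\Theta)$ exactly when all $\chi_j$ lie in $\operatorname{Irr}(\Omega_0)$ or at most one $\chi_j$ is nontrivial.

**Lemma 7.** *Every $B$-set with the same constituents as $\Theta$ has at least $(m|\Lambda|)^s$ points.*

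*Proof.* Each of the $|\Lambda|^s$ characters $\psi_1\otimes\dots\otimes\psi_s$, with $\psi_j\in\Lambda$, occurs in some orbit $B/J$. We show that this orbit determines the character and has at least $m^s$ points.

Put $J_j=J\cap C_j$. Since the $\psi_j$ are nonlinear, $|B:J|\ge2^s>|C|$, so $C_j$ is intransitive on $B/J$. The product of the other factors commutes with $C_j$ and permutes its orbits transitively. These orbits are therefore all isomorphic to $C_j/J_j$. In particular, $\psi_j\in\operatorname{Irr}(C_j/J_j)$.

Let $\chi\in\operatorname{Irr}(C_j/J_j)$ be nontrivial. The $\chi$-isotypic part of $\mathbb C^{B/J}$ has a nonzero summand supported on each $C_j$-orbit. The product of the other factors permutes these summands, and so acts nontrivially on this part. Thus $\chi$ is a factor of a member of $\operatorname{Irr}(\Theta)$ with at least two nontrivial factors. It follows that $\chi\in\operatorname{Irr}(\Omega_0)$.

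Hence $\operatorname{Irr}(C_j/J_j)\subseteq\operatorname{Irr}(\Omega_0)$. In particular, $J_j$ contains the kernel of $C\to R$, and Proposition 5 applies. It shows that $\psi_j$ is the only member of $\Lambda$ in $\operatorname{Irr}(C_j/J_j)$, and that $|C_j:N_{C_j}(J_j)|\ge m$. Finally, $J\le\prod_jN_{C_j}(J_j)$, so $|B:J|\ge m^s$. ∎

## 6. The lower bound in Theorem 1

Keep the notation of Section 5. For $\omega\in\Omega_i$, let $K_\omega$ be cyclic of order
$$k_i=i\,\delta\,|C|/|\Omega_i|\ge2.$$
Put $K=\prod_{\omega\in\Omega}K_\omega$ and $G=K\rtimes B$, where $B$ permutes the factors. Let $G$ act on $\Theta$ through $B$, and on the pairs $(\omega,e)$ with $e\in K_\omega$ by
$$(a,b)(\omega,e)=(b\omega,\ e+a_{b\omega}).$$
The disjoint union of these actions is faithful. Let $P$ be its permutation polytope.

The affine functions on $P$ are spanned by $W(\Theta)$ and the indicators of the sets
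$$X_{\omega,\omega',e}=\{(a,b):b\omega=\omega',\ a_{\omega'}=e\}\qquad(\omega,\omega'\in\Omega_i).$$
Call these sets *markers of colour $i$*. By (5),
$$\dim P\le\delta+\sum_ik_i|\Omega_i|^2\le(1+\ell^2|C|^2)\,\delta\le\kappa s^2|R|^s,\tag{6}$$
where $\kappa$ does not depend on $s$. We shall prove that
$$\mu(P)\ge(m|\Lambda|)^s\ge|R|^{(2-\varepsilon)s}.\tag{7}$$

**Step 1. The face lattice determines the markers and their colours.** Write an affine function as
$$f(a,b)=w(b)+\sum h_{\omega,\omega',e}\,1_{X_{\omega,\omega',e}}(a,b),\qquad w\in W(\Theta).$$
The function $\sum_e1_{X_{\omega,\omega',e}}$ belongs to $W(\Theta)$. We may therefore arrange that $\min_eh_{\omega,\omega',e}=0$ for every pair $\omega,\omega'$ in the same orbit. The coordinates of $a$ vary independently, so $\min_af(a,b)=w(b)$. Thus $f\ge0$ if and only if $w\ge0$.

Consequently, every coface is the union of some markers and the preimage of a coface of $\Theta$. By Lemma 4(c), a nonempty preimage of this kind has density at least $1/\delta$. A marker of colour $i$ has density $1/(i\delta|C|)<1/\delta$.

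No marker contains another, because a marker constrains exactly one coordinate of $a$, and distinct markers constraining the same coordinate are disjoint. Hence the markers are exactly the minimal nonempty cofaces of density less than $1/\delta$. Their densities determine their colours.

**Step 2. The face lattice determines the fibres of $G\to B$.** Each vertex lies in exactly $|\Omega|$ markers, one for each $\omega'$. Join two vertices if they share exactly $|\Omega|-1$ markers.

Distinct elements of $B$ act differently on at least two points of $\Omega$. So $(a,b)$ and $(a',b')$ are joined exactly when $b=b'$ and $a,a'$ differ in one coordinate. The components of this graph are the fibres.

Every combinatorial symmetry of $P$ therefore induces a permutation of $B$. This permutation preserves the family of images of the markers of each colour. For the colour belonging to coordinate $j$ and subgroup $H$, these images are the sets
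$$\{b\in B:b_j\in Y\},\qquad Y\in\mathcal Y(H).$$
Taking $H=1$ shows that the permutation acts separately on each coordinate. On each coordinate it preserves every $\mathcal Y(H)$.

**Step 3. Every realizing group maps onto $B$.** Let $G'\le S_n$, and suppose $P(G')$ is combinatorially equivalent to $P$. Let $\pi:G'\to B$ be the vertex bijection $G'\to G$ followed by the projection.

The left and right translations of $G'$ are combinatorial symmetries. By Step 2, they induce commuting transitive groups on each $C_j$, preserving every $\mathcal Y(H)$. By Proposition 6, the left translations induce either $\lambda(C_j)$ or $\rho(C_j)$.

Compose $\pi$ with inversion in each coordinate where the second case occurs. Then compose with a right translation to obtain $\pi(1)=1$. By (4), these operations preserve the cofaces of $\Theta$. Now for each $g\in G'$ there is $b_g\in B$ with $\pi(gx)=b_g\pi(x)$ for all $x$. Taking $x=1$ gives $b_g=\pi(g)$. So $\pi$ is a surjective homomorphism.

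**Step 4. The degree bound.** The $K$-orbits in our action of $G$ form the $B$-set $\Theta\sqcup\Omega$, which has the same function space as $\Theta$. By Lemma 4(b), a subset of $B$ is a coface of $\Theta$ exactly when its preimage in $G$ is a coface. Equivalently, its preimage under $\pi$ is a coface of $P(G')$.

Apply Lemma 4(b) again, now to $G'$. It shows that the $B$-set $\{1,\dots,n\}/\ker\pi$ has the same cofaces as $\Theta$. By Lemma 4(a), it has the same constituents. Lemma 7 gives $n\ge(m|\Lambda|)^s$, proving (7).

Given a large $d$, take the largest $s$ with $\kappa s^2|R|^s\le d$. Then $|R|^s=d^{1-o(1)}$, and (6) and (7) give $\mu(d)\ge d^{2-\varepsilon-o(1)}$. As $\varepsilon$ was arbitrary, Theorem 1 follows. ∎

## 7. Proof of Theorem 2

For a faithful real representation $D$, let $W(D)\subseteq\mathbb R^G$ be spanned by the constants and the matrix coefficients. This is the space of affine functions on $P(D)$. It is $\Gamma(G)$-invariant and is a sum of full isotypic components of the left regular representation. A bijection between the vertex sets of two polytopes is affine exactly when it identifies their spaces of affine functions.

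We use **de Rham's theorem** [dR, Ro]: *two finite-dimensional real representations of a finite group that are equivariantly piecewise linearly homeomorphic are isomorphic.*

**Lemma 8.** *Let $P'$ be a polytope with vertices labelled by $G$ and with the same faces as $P(D)$. If its space $W'\subseteq\mathbb R^G$ of affine functions is $\lambda(G)$-invariant, then $W'=W(D)$.*

*Proof.* The group $G$ acts affinely on both polytopes. Taking the vertex centroids as origins makes their affine hulls into representations. Subdivide both boundaries barycentrically, using the vertex centroid of each face. The face lattice isomorphism gives an equivariant simplicial isomorphism of these subdivisions. Extending linearly over cones gives an equivariant piecewise linear homeomorphism of the representations.

By de Rham's theorem, $W'\cong W(D)$ as $G$-modules. Since $W(D)$ is a sum of full isotypic components of $\mathbb R^G$, the two subspaces are equal. ∎

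Part (a) is immediate, since $W(D)$ determines the nontrivial constituents of $D$.

For (b), let $|G|$ be a power of $p$, and identify the vertex sets by a combinatorial isomorphism. Let $A$ be the combinatorial symmetry group, and let $L\le A$ be the stabilizer of $W=W(D)$. Choose a Sylow $p$-subgroup $S$ of $L$ containing $\lambda(G)$.

If $a\in N_A(S)$, then $aW$ is $S$-invariant and realizes the same face lattice. Lemma 8 gives $aW=W$. Thus $N_A(S)\le L$. Normalizers of proper subgroups grow in $p$-groups, so $S$ is a Sylow subgroup of $A$.

Hence $\lambda(G')\le aSa^{-1}$ for some $a\in A$. Then $aW$ is $\lambda(G')$-invariant, and Lemma 8, applied to $D'$, gives $aW=W(D')$. ∎

## 8. Proof of Theorem 3

We use two consequences of the classification of finite simple groups.

* **(C1)** If $K$ is almost simple, a primitive subgroup of $\operatorname{Sym}(K)$ containing $\lambda(K)\rho(K)$ either contains $\operatorname{Alt}(K)$, or $K$ is simple and the subgroup lies in the group generated by the holomorph $\operatorname{Hol}(K)$ and inversion. This is [CLX, Lemma 2.6]; see also [LPS, Theorem 1.4].
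* **(C2)** For nonabelian simple $T$, the group $\operatorname{Out}T$ is solvable (the Schreier property), and $|\operatorname{Out}T|\le\log_2|T|$ [Ko].

We also use Scott's lemma [Sc]: a subdirect product of nonabelian simple groups is a direct product of full diagonal subgroups, over the parts of a partition of the factors. The block analysis below follows the approach of [PV] to central Cayley graphs.

Let $W=W(D)$, and let $W_0\subset W$ consist of the functions of mean zero. Orthogonal projection onto $W_0$ is convolution with $\vartheta_D/|G|$. Therefore, for $U\trianglelefteq G$,
$$\vartheta_D\text{ vanishes outside }U\iff W_0\text{ is closed under restriction to cosets of }U,\tag{8}$$
where restrictions are extended by zero.

**The degenerate case.** A simplex is also the polytope of the regular representation of a cyclic group. Suppose instead that (8) holds for a proper $U$ of index $h$. The functions in $W_0$ supported on $U$ form a two-sided ideal $I$ of $\mathbb RU$. A transversal identifies $W_0$ with the two-sided ideal $I\otimes\mathbb R[\mathbb Z/h]$ of $\mathbb R[U\times\mathbb Z/h]$. So $P(D)$ is also a representation polytope of $U\times\mathbb Z/h$. In neither case is the new group almost simple, so (b) fails.

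From now on, $D$ is not degenerate. Let $A\ge\Gamma(G)$ be its combinatorial symmetry group.

**Step 1. The group $\lambda(T)\rho(T)$ is normal in $A$.** Let $K$ be a minimal block of $A$ that contains $1$ and has more than one point, allowing $K=G$. Then $K\trianglelefteq G$, so $T\le K$. The stabilizer of $K$ acts primitively on it.

Let $N$ be the last term of the derived series of the kernel of $A$ on $G/K$. Then $N\trianglelefteq A$ and $\lambda(T)\rho(T)\le N$. By (C1) and (C2), one of the following holds.

1. $N$ induces the alternating group on every coset of $K$.
2. $K=T$, and $N$ induces $\lambda(T)\rho(T)$ on every coset.

Apply Scott's lemma. In case 2, no diagonal involves both a left and a right factor, because $\lambda(T)\le N$ is nontrivial in every left factor and trivial in every right factor. Consider all the diagonals in case 1, and the left diagonals in case 2. Their supports form a partition of $G$ invariant under $\lambda(G)\rho(G)$. This is the partition into cosets of some normal subgroup $U\ge K$. Taking components of elements of $\lambda(T)$, we see that for every $t\in T$, the group $N$ contains the map that is left multiplication by $t$ on $U$ and the identity elsewhere.

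Suppose $U\ne G$. Then $G\ne T$, so $D$ is a permutation representation. Let $H$ be a point stabilizer, and put $H_0=H\cap U$. We have $TH=G$ and $TH_0=U$. Applying the map above to $H$ shows that
$$tH_0\cup(H\setminus H_0)$$
is a coface. It consists of one left coset of $H_0$ in each coset of $U$.

Averaging over right translations by $H_0$ gives a function in $W$ with this support that is constant on each of these $H_0$-cosets. Its average over $U$-cosets is constant by Lemma 4(b), since $U$ is transitive on every orbit. So its nonzero values are all equal. Rescaling and subtracting $1_H$ gives $1_{tH_0}-1_{H_0}\in W$. Averaging over $t\in T$ yields
$$1_{H_0}-\frac{|H|}{|G|}1_U\in W_0.$$
This is the restriction to $U$ of $1_H-|H|/|G|$, and the restrictions to the other cosets are translates of it. The translates of the functions $1_H-|H|/|G|$ span $W_0$. By (8), $D$ is degenerate, a contradiction. Hence $U=G$.

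In case 1, we now have $N\cong\operatorname{Alt}(K)$. Its actions on the cosets are equivalent, because $|K|>6$. The stabilizer of $1$ in $N$ therefore fixes a point in each coset. It contains all conjugations by $T$, whose only common fixed point is $1$. So $K=G$ and $A\ge\operatorname{Alt}(G)$. The facets are then all the subsets of one fixed size. As each ridge lies in two facets, $P(D)$ is a simplex, a contradiction.

Thus case 2 holds, with a single left diagonal. By inversion there is a single right diagonal, so $N=\lambda(T)\rho(T)$.

**Step 2. Proof of (a).** Let $a\in A$. After composing with an element of $\Gamma(G)$, we may assume that $a$ fixes $1$ and normalizes both $\lambda(T)$ and $\rho(T)$. Then there are $\alpha,\beta\in\operatorname{Aut}T$ with
$$a(txt')=\alpha(t)\,a(x)\,\beta(t').$$
Taking $x=1$ gives $\alpha=\beta$. Applying $a$ to $xt=(xtx^{-1})x$ shows that $a(x)=\alpha x\alpha^{-1}$ in $\operatorname{Aut}T$. Hence $a\in\operatorname{Aut}G$.

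So every element of $A$ has the stated form, and in particular normalizes $\lambda(G)\rho(G)$. For every $a\in A$, the space $aW$ is therefore $\lambda(G)$-invariant. Lemma 8 gives $aW=W$.

**Step 3. Proof of (b).** Transport the multiplication of a second realizing group to an operation $\circ$ on $G$, with the same identity. Its groups $L_1,L_2$ of left and right translations lie in $A$. They commute, and they are conjugate in $A$ by $\circ$-inversion.

Let $A^+=A\cap\operatorname{Hol}(G)$. This subgroup has index two and embeds in $\operatorname{Aut}T\times\operatorname{Aut}T$ through its action on $\lambda(T)\times\rho(T)$. Elements outside $A^+$ interchange the two factors.

Suppose that $L_1$, and hence $L_2$, is not contained in $A^+$. Each $L_i\cap A^+$ then commutes with an element interchanging the factors, so it projects injectively to the first copy of $\operatorname{Aut}T$. This gives two commuting subgroups of $\operatorname{Aut}T$ of order $|G|/2$. In an almost simple group $X$, every subgroup $H$ satisfies $|H||C_X(H)|\le|X|$ [BL, Lemma 2.4]. So $|G|^2/4\le|\operatorname{Aut}T|$, contradicting (C2).

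Thus every $\circ$-translation $f$ lies in $\operatorname{Hol}(G)$ and satisfies $f(uv)=f(u)f(1)^{-1}f(v)$. We finish with a computation from the theory of two-sided skew braces (compare [Tr]). Put
$$c(x,y)=x^{-1}(x\circ y)y^{-1},\qquad c'(x,y)=y^{-1}(x\circ y)x^{-1}.$$
Expanding $(xx')\circ(yy')$ in its two variables, in either order, gives
$$(x\circ y)\,c(x,y')\,c'(x',y)\,(x'\circ y')=(x\circ y)\,c'(x',y)\,c(x,y')\,(x'\circ y').$$
So all values of $c$ commute with all values of $c'$.

For fixed $x$, we have $c(x,y)=\alpha(y)y^{-1}$ and $c'(x,y)=y^{-1}\beta(y)$ for some $\alpha,\beta\in\operatorname{Aut}G$. Hence the values of $c$ generate a normal subgroup of $G$, and so do the values of $c'$. Every nontrivial normal subgroup contains the nonabelian group $T$, so one of these two subgroups is trivial.

Therefore $x\circ y=xy$ for all $x,y$, or $x\circ y=yx$ for all $x,y$. After composing with inversion if necessary, the combinatorial isomorphism is a group isomorphism. Theorem 2(a) completes the proof. ∎

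Theorems 2 and 3 leave open whether combinatorially equivalent representation polytopes are always affinely equivalent.
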